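\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\periph}{periph}
\newcommand{\F}{\mathcal F}
\newcommand{\NE}{\mathrm{NE}}

\title{\Large Proportionality in Polynomial Time under Feasibility Constraints and Weak Rankings:\\ The Nested Elimination Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elections in which voters submit rankings with ties and the outcome must satisfy feasibility constraints. Kwacz, Papasotiropoulos, and Skowron proved that the Solid Coalition Refinement rule is proportional under matroid constraints. That rule, however, contains a step that is intractable for weak rankings, and it performs poorly on approval ballots. We introduce the Nested Elimination rule, which satisfies the same axiom, runs in polynomial time on all weak rankings, and coincides with Phragm\'en's rule on approval ballots. Beyond matroids, we show that no rule satisfies the axiom, and that ours approximates it within the optimal factor $1/p$ under $p$-extendible constraints. We also give a second rule, not known to be efficient, which in committee elections and public decisions satisfies a common strengthening of the axiom and of EJR.
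\end{abstract}

\section{Introduction}

A proportional election rule gives each group of like-minded voters a share of the outcome that reflects its size. Kwacz, Papasotiropoulos, and Skowron~\cite{KPS} recently formalized this requirement for elections that combine \emph{ranked ballots} with \emph{feasibility constraints}. Their main theorem states that the Solid Coalition Refinement (SCR) rule of Aziz et al.~\cite{ALPPR} satisfies their axiom, called \emph{Proportionality}, whenever the constraints form a matroid. They also identify two drawbacks of SCR, both of which arise when ballots contain ties.

\medskip
\noindent\textbf{Running time.}
SCR repeatedly looks for the most underrepresented solid coalition. For weak rankings this cannot be done in polynomial time unless $\mathrm P=\mathrm{NP}$, even in committee elections~\cite{ALPPR,BP}. Polynomial implementations are known for strict rankings and for approval ballots, and fixed-parameter ones for small indifference classes and for few voters~\cite{KPS}.

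\medskip
\noindent\textbf{Individual satisfaction.}
SCR credits a whole coalition with every winner that one of its members likes. As a result, there are approval committee elections in which a cohesive group is entitled to $\lfloor\sqrt k\rfloor-1$ of the $k$ seats, while each of its members approves only one winner~\cite{KPS}. Kwacz et al.\ single out, as their main open question, the design of a rule with strong guarantees for strict rankings, weak rankings, and approval ballots at once.

\medskip
Elimination rules suggest a way around the first drawback, because they protect coalitions without finding them. When only one of a coalition's candidates remains, all its members support that candidate, who therefore reaches the quota. Under feasibility constraints, however, there is no single correct quota. One coalition's candidates may become infeasible after three selections and another's after thirty, and these numbers depend on what the rule selects.

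Our solution is to use all quotas together. We keep a separate account of the voters' payments for each possible number of selections. In every round, the accounts take turns eliminating candidates, from the lowest quota to the highest. Each account then charges the winner to the voters who supported it when that account's turn ended.

\subsection{Contribution}

We call the resulting procedure the \emph{Nested Elimination} (NE) rule. It satisfies Proportionality under all matroid constraints (Theorem~\ref{thm:main}) and runs in polynomial time on arbitrary weak rankings (Theorem~\ref{thm:time}). To our knowledge, no earlier rule has both properties. The result appears to be new even for committee elections, where it gives a polynomial-time committee monotone rule that satisfies inclusion PSC for weak rankings (Corollary~\ref{cor:monotone}). On approval ballots NE is Phragm\'en's sequential rule (Theorem~\ref{thm:phragmen}), so its proportionality degree is at least $(\ell-1)/2$, whereas that of SCR is at most $1$.

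We also go beyond matroids. Under $p$-extendible constraints, which include intersections of $p$ matroids, a coalition that deserves $\ell$ candidates receives at least $\ell/p$. Under arbitrary downward-closed constraints, it receives more than $(\ell-1)(1-\sigma)$, where $\sigma$ is its share of the electorate. Kwacz et al.\ show that SCR fails Proportionality on every non-matroid family. We observe that \emph{every} rule does, and that the factor $1/p$ is optimal (Theorem~\ref{thm:tight}).

Finally, we consider the stronger requirement that a single member of each deserving coalition be fully represented. This requirement implies Proportionality on weak rankings and EJR on approval ballots. We show that a greedy tie-breaking step followed by NE satisfies it in all committee elections and public decisions, and satisfies its base version under every matroid (Theorem~\ref{thm:extended}). Thus we give two answers to the open question of~\cite{KPS}: an efficient one with the approval guarantees of Phragm\'en's rule, and one with an EJR-type guarantee on all weak rankings, for which we do not have an efficient algorithm.

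\subsection{Related Work}

Proportionality under general constraints was developed for approval ballots by Masa\v{r}\'ik et al.~\cite{MPS}, who analyzed PAV and Phragm\'en's rule under matroids and proved that Base EJR is always satisfiable. Skowron~\cite{Sko26} treats additive utilities. Our model and axiom are those of~\cite{KPS}. Hazon et al.~\cite{HST} study a different multi-issue model, in which voters submit a separate ranking for each decision.

For committee elections, proportionality for solid coalitions (PSC) is due to Dummett~\cite{Dum} and was extended to weak rankings by Aziz and Lee~\cite{AL20,AL21}. The Expanding Approvals Rule~\cite{AL20} and Approval-STV~\cite{DP} satisfy generalized PSC in polynomial time, but use a quota determined by the committee size. Reverse-sequential rules are committee monotone and satisfy PSC for strict rankings, but this construction fails for weak ones~\cite{ALPPR}. Hyman~\cite{Hym} gives a committee monotone method for strict rankings based on Phragm\'en's ideas. Recent strengthenings of PSC protect almost-solid coalitions~\cite{AGL,MK}. They concern unconstrained committees and rankings, and we do not claim them for NE. Requiring EJR at every rank threshold is known to be impossible~\cite{BP}, which makes the restriction to solid coalitions in Theorem~\ref{thm:extended} important.

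NE borrows its treatment of ties from Delemazure and Peters~\cite{DP} and its load balancing from Phragm\'en~\cite{BFJL}. One payment scheme per committee size already appears in the \emph{analysis} of SCR~\cite{ALPPR,KPS}. Our step is to maintain these schemes explicitly and let them drive nested eliminations, which removes the search over coalitions.

\section{Election Setting}

An election $E=(C,N,\F,\mathcal R)$ consists of a set $C$ of $m$ \emph{candidates}, a set $N$ of $n$ \emph{voters}, a nonempty family $\F\subseteq 2^C$ of \emph{feasible outcomes}, and a profile $\mathcal R=(\succeq_i)_{i\in N}$ of weak orders on $C$. As in~\cite{KPS}, we take $\F$ to be downward closed and given by a membership oracle.

In a \emph{committee election}, the feasible sets are those of size at most $k$, where $k\le m$. In \emph{public decisions}, $C$ is partitioned into issues, and a feasible set contains at most one candidate from each issue. Under \emph{approval ballots}, every order has at most two indifference classes, and a voter approves her top class. We call a candidate \emph{acceptable} to a voter unless she has at least two classes and the candidate lies in her last one.

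The family $\F$ is a \emph{matroid} if for all $X,Y\in\F$ with $|X|<|Y|$ some $c\in Y\setminus X$ satisfies $X\cup\{c\}\in\F$. We also use the following generalization, due to Mestre~\cite{Mes}.

\begin{definition}
Let $p$ be a positive integer. The family $\F$ is \emph{$p$-extendible} if, whenever $A\subseteq B\in\F$, $c\notin B$, and $A\cup\{c\}\in\F$, there is a set $Z\subseteq B\setminus A$ with $|Z|\le p$ and $(B\setminus Z)\cup\{c\}\in\F$.
\end{definition}

A matroid is $1$-extendible, as one sees by augmenting $A\cup\{c\}$ from $B$. Consequently, an intersection of $p$ matroids is $p$-extendible, which covers upper quotas on $p$ overlapping attributes. Participatory budgeting is $p$-extendible when no project costs more than $p$ times another.

\section{Proportionality Guarantees}

We first recall the axiom. Throughout, $\ell$ denotes a positive integer.

\begin{definition}[\cite{AL20}]
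A \emph{solid coalition} is a pair $(S,X)$ of nonempty sets $S\subseteq N$ and $X\subseteq C$ such that $c\succeq_i c'$ for all $i\in S$, $c\in X$, and $c'\in C\setminus X$. Its \emph{periphery} is
\[
\periph(S,X)=\{c\in C: c\succeq_i c'\text{ for some }i\in S\text{ and }c'\in X\}\supseteq X.
\]
\end{definition}

\begin{definition}[\cite{KPS}]\label{def:prop}
A solid coalition $(S,X)$ \emph{deserves $\ell$ candidates in} $W\in\F$ if, for every $T\subseteq W$ with
\begin{equation}\label{eq:small}
\frac{|S|}{n}\le\frac{\ell}{|T|+\ell},
\end{equation}
there is a set $Y\subseteq X$ with $|Y|\ge\ell$ and $Y\cup T\in\F$. The outcome $W$ satisfies \emph{Proportionality} if $|W\cap\periph(S,X)|\ge\ell$ whenever $(S,X)$ deserves $\ell$ candidates in $W$.
\end{definition}

Here $T$ stands for winners that the other voters wish to keep, and~\eqref{eq:small} says that they are numerous enough to insist. Note that $T=\emptyset$ always satisfies~\eqref{eq:small}.

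\subsection{The NE Rule under General Constraints}

The rule selects one candidate per round. We write $W_j$ for the set of the first $j$ winners, and call $c\notin W_{j-1}$ \emph{electable in round $j$} if $W_{j-1}\cup\{c\}\in\F$.

There are $m+1$ \emph{accounts}, indexed by $d\in\{0,\dots,m\}$. In account $d$, voter $i$ carries a \emph{load} $x_i^d$, initially zero, and each candidate costs one unit of load. The \emph{limit} of the account is
\[
t_d=\frac{d+1}{n},
\]
the reciprocal of the Droop quota for $d$ seats.

Given a set $R$ of remaining candidates, voter $i$ \emph{supports} $c\in R$ if $c$ is acceptable to her and $c\succeq_i c'$ for all $c'\in R$. Let $N(c,R)$ be the set of these voters. Let $\lambda^d(c,R)$ be the level to which their loads must be raised to pay for $c$, that is, the unique solution $\lambda$ of
\[
\sum_{i\in N(c,R)}\max\{0,\lambda-x_i^d\}=1.
\]
If $N(c,R)=\emptyset$, we put $\lambda^d(c,R)=\infty$. We say that $c$ is \emph{$d$-affordable in $R$} if $\lambda^d(c,R)<t_d$, or equivalently, if
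\begin{equation}\label{eq:afford}
\sum_{i\in N(c,R)}\max\{0,t_d-x_i^d\}>1.
\end{equation}

The rule is given in Algorithm~\ref{alg:ne}, with ties resolved by a fixed order. We refer to iteration $d$ of the first for-loop as \emph{phase $d$}. This phase deletes only candidates that are not $d$-affordable. No candidate is ever $0$-affordable, since $t_0=1/n$, so the sets $R_m\supseteq\dots\supseteq R_0$ end in a singleton. Eliminations last for one round only, while loads persist.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The Nested Elimination rule.}\label{alg:ne}
$W\gets\emptyset$; \ $x_i^d\gets0$ for all $i\in N$ and $d\in\{0,\dots,m\}$\;
\While{some $c\in C\setminus W$ satisfies $W\cup\{c\}\in\F$}{
  $R\gets\{c\in C\setminus W: W\cup\{c\}\in\F\}$\;
  \For{$d=m,m-1,\dots,0$}{
    \While{$|R|>1$ and $\max_{c\in R}\lambda^d(c,R)\ge t_d$}{
      delete from $R$ a candidate $c$ maximizing $\lambda^d(c,R)$\;
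    }
    $R_d\gets R$\;
  }
  let $w$ be the only member of $R_0$; \ $W\gets W\cup\{w\}$\;
  \For{$d=0,\dots,m$}{
    $\lambda\gets\lambda^d(w,R_d)$\;
    $x_i^d\gets\max\{x_i^d,\lambda\}$ for all $i\in N(w,R_d)$\;
  }
}
\Return $W$\;
\end{algorithm}

Our main axiomatic result is as follows. Complete proofs of all theorems are in the appendix.

\begin{theorem}\label{thm:main}
Let $E=(C,N,\F,\mathcal R)$ be an election, let $W=\NE(E)$, and let $(S,X)$ be a solid coalition that deserves $\ell$ candidates in $W$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\F$ is a matroid, then $|W\cap\periph(S,X)|\ge\ell$. That is, $W$ satisfies Proportionality.
\item If $\F$ is $p$-extendible, then $|W\cap\periph(S,X)|\ge\ell/p$.
\item For every $\F$, we have $|W\cap\periph(S,X)|>(\ell-1)(1-|S|/n)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
We use two lemmas. The first is the heart of the argument. It shows that NE, which never examines a coalition, obeys the same bound on underrepresentation as SCR does in~\cite[Lemma~1]{KPS}.

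\begin{lemma}\label{lem:bound}
If $(S,X)$ is a solid coalition and some member of $X$ is electable in round $k$ of NE, then
\[
\frac{|S|}{|W_k\cap\periph(S,X)|+1}\le\frac{n}{k+1}.
\]
\end{lemma}

If the bound failed, two facts would sustain each other in every account $d\ge k$. As long as $S$ has paid only for its periphery, it can afford the last remaining member of $X$, which is therefore not deleted. As long as a member of $X$ remains, $S$ pays only for its periphery. After $k$ rounds, the other voters would then carry more load than account $k$ allows.

The second lemma bounds how many candidates a set of winners can block.

\begin{lemma}\label{lem:exchange}
Let $\F$ be $p$-extendible, let $T\subseteq U\in\F$, and let $Y\cup T\in\F$. Then there is a set $Y'\subseteq Y\setminus U$ with $Y'\cup U\in\F$ and $|Y'|\ge|Y\setminus T|-p\,|U\setminus T|$.
\end{lemma}

We apply Lemma~\ref{lem:bound} to the last round $k$ in which a member of $X$ is electable. For (a) and (b) we test the coalition against $T=W_k\setminus\periph(S,X)$, as in~\cite{KPS}, and use Lemma~\ref{lem:exchange}. For (c) we test it against $T=W_k$.
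\end{proof}

The derivation applies to any sequential rule that obeys Lemma~\ref{lem:bound} and stops at a maximal feasible set. A loss factor of the form in (c) also appears in the analysis of Phragm\'en's rule for weighted candidates in~\cite{MPS}.

Outside matroids, some loss is unavoidable for every rule. The first part of the next theorem is, in essence, Gale's characterization of matroids~\cite{Gale} applied to a single voter.

\begin{theorem}\label{thm:tight}
For every non-matroid family $\F$, there is an election with constraints $\F$ in which no outcome satisfies Proportionality. Moreover, for every $p$ and every $\alpha>1/p$, no rule satisfies Theorem~\ref{thm:main}(b) with $\alpha\ell$ in place of $\ell/p$.
\end{theorem}

\section{Algorithmic Aspects of the NE Rule}

Each step of NE inspects only the supporters of individual candidates. Its running time is therefore polynomial however many ties the ballots contain.

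\begin{theorem}\label{thm:time}
For arbitrary weak rankings, the outcome of NE can be computed with $O(m^2)$ oracle calls and $O(m^3n\log(n+1))$ arithmetic operations on rationals of polynomial length.
\end{theorem}

A committee $W$ of size $k$ satisfies \emph{inclusion PSC}~\cite{AL21,ALPPR} if every solid coalition $(S,X)$ with $|S|>\ell n/(k+1)$ has $X\subseteq W$ or $|W\cap\periph(S,X)|\ge\ell$. A rule is \emph{committee monotone} if its outcome for size $k$ is contained in its outcome for size $k+1$.

\begin{corollary}\label{cor:monotone}
In committee elections with weak rankings, NE runs in polynomial time, is committee monotone, and satisfies inclusion PSC.
\end{corollary}

\begin{proof}
The committee size determines only when the rule stops, which gives monotonicity. If $X\not\subseteq W_k$, then a member of $X$ is electable in round $k$. Lemma~\ref{lem:bound} then gives $|W_k\cap\periph(S,X)|+1\ge|S|(k+1)/n>\ell$.
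\end{proof}

\section{Approval Voting and Individual Guarantees}

Under feasibility constraints, \emph{Phragm\'en's sequential rule}~\cite{BFJL,MPS} keeps one load $x_i$ per voter. In each round it selects an electable candidate $c$ minimizing $(1+\sum_{i\in N(c)}x_i)/|N(c)|$, where $N(c)$ is the set of voters approving $c$, and sets their loads to this value. Candidates approved by nobody are added last.

\begin{theorem}\label{thm:phragmen}
On approval ballots, under any constraints, NE coincides with Phragm\'en's sequential rule up to tie-breaking.
\end{theorem}

Consider an approval committee election and a group of at least $\ell n/k$ voters with $\ell$ commonly approved candidates. Skowron~\cite{Sko21} proved that under Phragm\'en's rule these voters approve at least $(\ell-1)/2$ winners on average. The same therefore holds for NE.

We next seek guarantees for individual voters on all weak rankings. For a member $i$ of a solid coalition $(S,X)$, let
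\[
u_i(W,X)=|W\cap\periph(\{i\},X)|
\]
be the number of winners that she herself ranks at least as high as some member of $X$.

\begin{definition}
An outcome $W$ satisfies \emph{Extended Proportionality} if every solid coalition $(S,X)$ that deserves $\ell$ candidates in $W$ has a member $i$ with $u_i(W,X)\ge\ell$. A solid coalition \emph{always deserves} $\ell$ candidates if the condition of Definition~\ref{def:prop} holds with $T$ ranging over all of $\F$. \emph{Base Extended Proportionality} imposes the requirement only for coalitions that always deserve $\ell$ candidates.
\end{definition}

Extended Proportionality implies Proportionality, and the two agree on strict rankings. On approval ballots, taking $X$ to be the set of candidates approved by all of $S$ shows that the two versions imply, respectively, EJR and Base EJR in the sense of~\cite{MPS}. The modified SCR rule in the appendix of~\cite{KPS} is also built on individual satisfaction, but it violates Proportionality in a committee election with weak rankings.

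Our approach is to break the voters' ties so that guarantees for groups become guarantees for individuals. We use a greedy scan in the style of the Greedy Cohesive Rule~\cite{PPS,MPS}. A \emph{claim} is a triple $(S,X,\ell)$ such that $(S,X)$ is a solid coalition that always deserves $\ell$ candidates. The rule $\NE^*$ has three steps.
\begin{enumerate}[noitemsep]
\item Scan the claims in order of non-increasing $\ell$. Discard $(S,X,\ell)$ if some previously kept claim $(S',X',\ell')$ has $X'\subseteq\periph(\{i\},X)$ for some $i\in S$. Otherwise keep it.
\item Refine the order of each voter $i$ to a strict ranking in which $X$ is a prefix for every kept claim $(S,X,\ell)$ with $i\in S$.
\item Run NE on the resulting strict profile.
\end{enumerate}
The key observation is that kept claims with a common voter have nested candidate sets, so Step~2 is always possible.

\begin{theorem}\label{thm:extended}
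Let $E$ be an election with weak rankings and matroid constraints. Then $W=\NE^*(E)$ is well defined, and the following hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $W$ satisfies Base Extended Proportionality.
\item If $(S,X)$ always deserves $\ell$ candidates, then $\frac1{|S|}\sum_{i\in S}u_i(W,X)>\frac{\ell-1}{2}$.
\item In committee elections and public decisions, $W$ satisfies Extended Proportionality.
\end{enumerate}
\end{theorem}

\section{Conclusion}

Proportional outcomes under matroid constraints can be computed in polynomial time for all weak rankings, by a rule that extends Phragm\'en's. Matroids are exactly the downward-closed families for which such outcomes always exist. Our results on individual guarantees are less complete. The rule $\NE^*$ scans exponentially many claims, and we do not know whether Extended Proportionality can be achieved in polynomial time in committee elections. We also leave open whether its full version is satisfiable under every matroid, and whether it has a satisfiable analogue that implies EJR+.

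\appendix
\section{Technical Appendix}
\subsection{Omitted Proofs}

\subsubsection{Proof of Lemma~\ref{lem:bound}.}

Write $P=\periph(S,X)$ and $a=|W_k\cap P|$. Since $k\le m$, account $k$ exists. Suppose that the bound fails, that is,
\begin{equation}\label{eq:violation}
|S|\,t_k>a+1.
\end{equation}
If some member of $X$ were unacceptable to some voter in $S$, we would have $P=C$ and $a=k$, and~\eqref{eq:violation} would give $|S|>n$. Hence all of $X$ is acceptable to all of $S$.

We prove by induction on $j=0,\dots,k$ that, after round $j$, every account $d\ge k$ satisfies
\[
\text{(i) } x_i^d<t_d\text{ for all }i\in N,\qquad
\text{(ii) } \sum_{i\in N}x_i^d=j,\qquad
\text{(iii) } \sum_{i\in S}x_i^d\le|W_j\cap P|.
\]
For $j=0$ all loads are zero. Consider a round $j$ with $1\le j\le k$, and assume that the three statements hold at its start. Loads do not change during the phases.

\emph{The last member of $X$ is affordable.} Let $d\ge k$, and let $R$ be any set with $R\cap X=\{c\}$. By solidity, every voter in $S$ weakly prefers $c$ to all of $R$, so $S\subseteq N(c,R)$. By (iii) and~\eqref{eq:violation},
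\[
\sum_{i\in N(c,R)}\max\{0,t_d-x_i^d\}\ \ge\ |S|\,t_d-\sum_{i\in S}x_i^d\ \ge\ |S|\,t_k-a\ >\ 1.
\]
Thus $c$ is $d$-affordable in $R$ by~\eqref{eq:afford}.

\emph{Some member of $X$ survives.} By downward closure, a candidate electable in round $k$ is electable in round $j$. So $R$ meets $X$ at the start of the round. The phases $m,\dots,k$ come first. Each deletes one candidate at a time, and only one that is unaffordable in its own account. By the previous paragraph, none of them deletes the last member of $X$. Hence $R_d\cap X\ne\emptyset$ for all $d\ge k$.

\emph{The winner is affordable.} Fix $d\ge k$. The winner $w$ of the round lies in $R_0\subseteq R_d$. If $|R_d|>1$, then phase $d$ stopped because all members of $R_d$ were $d$-affordable. If $|R_d|=1$, then $R_d\cap X=\{w\}$, and the first step applies. In both cases $\lambda^d(w,R_d)<t_d$. The update therefore adds exactly one unit of load to account $d$ and keeps all its loads below $t_d$. This proves (i) and (ii).

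\emph{The coalition pays only for its periphery.} If no voter of $S$ belongs to $N(w,R_d)$, the total load of $S$ in account $d$ is unchanged. Otherwise some $i\in S$ weakly prefers $w$ to a candidate in $R_d\cap X$, so $w\in P$. In this case the right-hand side of (iii) grows by one and the left-hand side by at most one. This completes the induction.

Finally, apply (i)--(iii) with $j=d=k$. Using~\eqref{eq:violation}, we obtain
\[
k=\sum_{i\in S}x_i^k+\sum_{i\in N\setminus S}x_i^k\le a+(n-|S|)\,t_k=a+k+1-|S|\,t_k<k,
\]
a contradiction.\qed

\subsubsection{Proof of Lemma~\ref{lem:exchange}.}

We maintain sets $A\subseteq B\in\F$ with $A\subseteq U$ and $B\setminus A\subseteq Y$, starting from $A=T$ and $B=Y\cup T$. Process the candidates $c\in U\setminus T$ one at a time. If $c\in B$, add $c$ to $A$. Otherwise, note that $A\cup\{c\}\subseteq U$ is feasible. By $p$-extendibility we can replace $B$ with a feasible set $(B\setminus Z)\cup\{c\}$, where $Z\subseteq B\setminus A$ and $|Z|\le p$, and then add $c$ to $A$. In either case $|B\setminus A|$ drops by at most $p$. At the end $A=U$, and $Y'=B\setminus U$ has the required properties.\qed

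\subsubsection{Proof of Theorem~\ref{thm:main}.}

Write $P=\periph(S,X)$ and $\sigma=|S|/n$. All three statements hold if $|W\cap P|\ge\ell$, so assume that $|W\cap P|\le\ell-1$.

Taking $T=\emptyset$ in Definition~\ref{def:prop} shows that some member of $X$ is electable in round $1$. Let $k$ be the last round in which a member of $X$ is electable. By this choice, or by the stopping condition if round $k$ is the final one,
\begin{equation}\label{eq:blocked}
W_k\cup\{c\}\notin\F\qquad\text{for all }c\in X\setminus W_k.
\end{equation}
Let $a=|W_k\cap P|\le|W\cap P|\le\ell-1$. Lemma~\ref{lem:bound} gives $\sigma(k+1)\le a+1$.

For (b), let $T=W_k\setminus P$, so that $|T|=k-a$. Since $a+1\le\ell$,
\[
\sigma\le\frac{a+1}{|T|+a+1}\le\frac{\ell}{|T|+\ell}.
\]
Hence there is a set $Y\subseteq X$ with $|Y|\ge\ell$ and $Y\cup T\in\F$. It is disjoint from $T$, because $X\subseteq P$. Lemma~\ref{lem:exchange} with $U=W_k$ yields a set $Y'\subseteq X\setminus W_k$ with $Y'\cup W_k\in\F$ and $|Y'|\ge\ell-pa$. By~\eqref{eq:blocked} and downward closure, $Y'$ is empty. Thus $a\ge\ell/p$. Part (a) is the case $p=1$.

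For (c), suppose that $T=W_k$ satisfies~\eqref{eq:small}. Then some $Y\subseteq X$ with $|Y|\ge\ell$ has $Y\cup W_k\in\F$. By~\eqref{eq:blocked} we get $Y\subseteq W_k$, contrary to $a\le\ell-1$. Therefore $\sigma>\ell/(k+\ell)$, which means that $\sigma k>\ell(1-\sigma)$. It follows that
$a\ge\sigma k+\sigma-1>(\ell-1)(1-\sigma)$.\qed

\subsubsection{Proof of Theorem~\ref{thm:tight}.}

Both constructions have a single voter with a strict ranking. For $S=N$, only $T=\emptyset$ satisfies~\eqref{eq:small}. Thus, if a prefix $X$ of the ranking contains a feasible set of size $\ell$, then $(N,X)$ deserves $\ell$ candidates in every outcome. Its periphery is $X$.

If $\F$ is not a matroid, take $X,Y\in\F$ with $|X|<|Y|$ and $X\cup\{c\}\notin\F$ for all $c\in Y\setminus X$. By downward closure, $X\neq\emptyset$. Let the voter rank $X$ first, then $Y\setminus X$, and then the rest. A proportional outcome must contain all of $X$ and at least $|Y|$ members of $X\cup Y$. It therefore contains $X\cup\{c\}$ for some $c\in Y\setminus X$, which is impossible.

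For the second statement, let $C=\{y,z_1,\dots,z_p\}$, and let the maximal feasible sets be $\{y\}$ and $\{z_1,\dots,z_p\}$. This family is $p$-extendible, since one can always take $Z=B\setminus A$. Let the voter rank $y$ first. Then $(N,\{y\})$ deserves one candidate and $(N,C)$ deserves $p$. Any positive guarantee for the first coalition forces the outcome $\{y\}$, which gives the second coalition $1<\alpha p$ candidates.\qed

\subsubsection{Proof of Theorem~\ref{thm:time}.}

There are at most $m$ rounds, and the electable candidates are found with at most $m$ oracle calls each time. A round has $m+1$ phases and at most $m-1$ deletions, so it evaluates the inner loop condition at most $2m$ times.

In one evaluation, all sets $N(c,R)$ are found in $O(nm)$ steps. To compute a finite value $\lambda^d(c,R)$, sort the supporters by load and scan them in increasing order. The value has the form
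\[
\frac{1+\sum_{i\in V}x_i^d}{|V|},
\]
where $V$ is the first nonempty prefix for which this quantity does not exceed the next load, or the whole list if there is none. One evaluation thus takes $O(mn\log(n+1))$ operations, and so do the updates at the end of a round. The total is $O(m^3n\log(n+1))$.

By the displayed formula, an update multiplies a common denominator of the loads in an account by at most $n$. No load exceeds $m$. Hence all numbers have $O(m\log(n+1))$ bits.\qed

\subsubsection{Proof of Theorem~\ref{thm:phragmen}.}

On approval ballots, $N(c,R)=N(c)$ for every $R$ containing $c$. All accounts therefore receive the same updates and hold the same loads $x_i$. Within a round, $\lambda(c)=\lambda^d(c,R)$ depends on neither $d$ nor $R$. Every deletion removes a maximizer of $\lambda$, so the winner minimizes $\lambda$ among the electable candidates.

Loads never decrease, so $\lambda(c)$ never decreases from one round to the next. A candidate $c$ that is electable now was electable in all earlier rounds. Hence $\lambda(c)$ is at least the level at which any earlier winner was bought, and so at least every current load. If $N(c)\ne\emptyset$, the equation defining $\lambda(c)$ becomes $\sum_{i\in N(c)}(\lambda(c)-x_i)=1$. Both the selection and the update are thus those of Phragm\'en's rule. A candidate with $N(c)=\emptyset$ has $\lambda(c)=\infty$ and wins only when no approved candidate is electable.\qed

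\subsubsection{Proof of Theorem~\ref{thm:extended}.}

We first show that Step~2 can be carried out. Suppose that $(S',X',\ell')$ is kept, that $(S,X,\ell)$ is kept later, and that $i\in S\cap S'$. Since the later claim was not discarded, some $c'\in X'$ lies outside $\periph(\{i\},X)$. This means that $c\succ_i c'$ for all $c\in X$. As $(S',X')$ is solid, every candidate that $i$ strictly prefers to $c'$ belongs to $X'$. Hence $X\subseteq X'$.

The candidate sets of the kept claims involving $i$ thus form a chain $X_1\subseteq\dots\subseteq X_q$. Put $X_{q+1}=C$, and give each candidate the least index of a set containing it. Sort the candidates by index, then by $\succeq_i$, and then arbitrarily. Every $X_j$ is a prefix of this strict ranking. The ranking refines $\succeq_i$, since by solidity a candidate of smaller index is weakly preferred to one of larger index.

\medskip
\noindent\emph{Part (a).}
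Let $(S,X,\ell)$ be a kept claim. In the strict profile, $(S,X)$ is solid and has periphery $X$. The condition for always deserving $\ell$ candidates involves only $|S|$, $n$, $X$, and $\F$, so it is unaffected by the tie-breaking. As every subset of $W$ is feasible, $(S,X)$ deserves $\ell$ candidates in $W$. Theorem~\ref{thm:main}(a) gives $|W\cap X|\ge\ell$. Hence, in the original profile, $u_i(W,X)\ge\ell$ for all $i\in S$.

If $(S,X,\ell)$ was discarded, there are a kept claim $(S',X',\ell')$ with $\ell'\ge\ell$ and a voter $i\in S$ with $X'\subseteq\periph(\{i\},X)$. Then $u_i(W,X)\ge|W\cap X'|\ge\ell'\ge\ell$.

\medskip
\noindent\emph{Part (b).}
We adapt the argument given for Base EJR in~\cite{MPS}. Let $h\in\{1,\dots,\ell\}$, and let $S'\subseteq S$ have size at least $h|S|/\ell$. We claim that $(S',X)$ always deserves $h$ candidates.

Take $T\in\F$ with $|S'|/n\le h/(|T|+h)$, and obtain $T'$ by removing $\min\{|T|,\ell-h\}$ of its members. Either $T'=\emptyset$, or
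\[
|T'|+\ell=|T|+h\le\frac{hn}{|S'|}\le\frac{\ell n}{|S|}.
\]
In both cases $T'$ satisfies~\eqref{eq:small} for $S$ and $\ell$. So some $Y\subseteq X$ with $|Y|\ge\ell$ has $Y\cup T'\in\F$. Lemma~\ref{lem:exchange} with $p=1$ gives a set $Y'\subseteq Y\setminus T$ with $Y'\cup T\in\F$ and $|Y'|\ge|Y\setminus T'|-(\ell-h)$. The set $Y'\cup(Y\cap T')\subseteq X$ has at least $h$ members, and its union with $T$ is feasible. This proves the claim.

By (a), fewer than $h|S|/\ell$ voters of $S$ have $u_i(W,X)<h$. Summing over $h$, we obtain
\[
\sum_{i\in S}u_i(W,X)\ \ge\ \sum_{h=1}^{\ell}\bigl|\{i\in S:u_i(W,X)\ge h\}\bigr|\ >\ \sum_{h=1}^{\ell}|S|\Bigl(1-\frac h\ell\Bigr)\ =\ |S|\,\frac{\ell-1}{2}.
\]

\medskip
\noindent\emph{Part (c).}
Let $(S,X)$ deserve $\ell$ candidates in $W$. If $|W\cap X|\ge\ell$, we are done. Assume that $|W\cap X|\le\ell-1$. By (a), it suffices to show that $(S,X)$ always deserves $\ell$ candidates.

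In a committee election, let $r=k$ and $W'=W$. In public decisions, let $r$ be the number of issues that meet $X$, and let $W'$ be the set of winners on these issues. Since $W$ is a maximal feasible set, $|W'|=r$. Taking $T=\emptyset$ in Definition~\ref{def:prop} gives $r\ge\ell$ and $|X|\ge\ell$.

Choose $T_0\subseteq W'\setminus X$ with $|T_0|=r-\ell+1$. This set leaves only $\ell-1$ seats, or only $\ell-1$ of the issues that meet $X$, so it cannot be combined with $\ell$ members of $X$. It must therefore violate~\eqref{eq:small}, which gives $|S|/n>\ell/(r+1)$.

Consequently, every $T\in\F$ satisfying~\eqref{eq:small} has $|T|\le r-\ell$. In a committee election, any $\ell$ members of $X$ can be combined with such a set. In public decisions, $T$ leaves at least $\ell$ of the issues that meet $X$ undecided, and we pick one member of $X$ from each. Hence $(S,X)$ always deserves $\ell$ candidates.\qed

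\end{document}
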